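\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\gh}{\mathfrak h}
\newcommand{\bb}{\backslash}
\DeclareMathOperator{\vol}{vol}

\title{An explicit construction of strong relative pseudocoefficients for hyperbolic spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of P.~Delorme and P.~Harinck on the existence of strong relative pseudocoefficients with arbitrarily small support for complex and quaternionic hyperbolic spaces. The function is explicit: it is obtained by cutting off a polynomial eigenfunction of the Laplacian. No Paley--Wiener theorem and no knowledge of $K$-types is needed. We recover the application to periods on compact quotients, and we point out that the first representation of the family cannot be separated from the trivial one.
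\end{abstract}

\section{Introduction}

L.~Clozel and P.~Delorme proved in \cite{CD} that the discrete series of connected real reductive algebraic groups have pseudocoefficients. The corresponding question for a homogeneous space was taken up by P.~Delorme and P.~Harinck in \cite{DH}.

Their existence theorem concerns the hyperbolic spaces $\X=G/H$, where $G=U(p,q,\K)$, $H=U(1,\K)\times U(p-1,q,\K)$ and $\K=\C$ or $\HH$. The principal series gives a holomorphic family of spherical distributions $U_s$ on $\X$, and a sequence $\pi_r$, $r\in\N=\{0,1,\dots\}$, of relative discrete series gives further spherical distributions $\theta_r$. The theorem (\cite{DH} Theorem 4.6) states that for all $r\in\N$ and $R>0$ there is $f\in C_c^\infty(\X)$, supported in the tube $KA_RH$ of radius $R$, with
\begin{equation}\label{main}
\theta_r(f)=1,\qquad \theta_{r'}(f)=0\ \ (r'\neq r),\qquad U_s(f)=0\ \ (s\in\C).
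\end{equation}

The only proof we know is the one in \cite{DH}, which completes an argument of P.~Delorme and M.~Flensted-Jensen (\cite{DFJ} Lemma 9). It uses the Paley--Wiener theorem of \cite{DFJ}, the $K$-types of $\pi_r$, the square integrable functions of \cite{FJO}, J.~Faraut's hypergeometric formula for $U_s$ on $K$-finite functions, and an induction on $r$.

We use none of these. Let $\Delta$ be the Laplacian, $\lambda_r$ its eigenvalue on $\theta_r$, and $z_0$ the origin of $\X$. We write down a function $f$ such that
\begin{equation}\label{key}
f(z_0)=1,\qquad (\Delta-\lambda_r)f\in\gh\cdot C_c^\infty(\X).
\end{equation}
Every $H$-invariant eigendistribution with eigenvalue other than $\lambda_r$ then vanishes on $f$, and the spectral theorem gives $\theta_r(f)\neq0$. This is all that \eqref{main} requires (see Theorem \ref{result}).

To find $f$, we start from an $H$-invariant polynomial $\varphi$ with $\Delta\varphi=\lambda_r\varphi$. Away from the compact orbit $Kz_0$, it is a sum of $\gh$-derivatives of rational functions, all annihilated by one polynomial in $\Delta$. Cutting off these rational functions leads to \eqref{key}. The argument applies as well to $\K=\R$ with $q$ even.

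The cut-off is modelled on the way a Thom form is obtained from a global angular form (see \cite{BT}). Forms dual to geodesic cycles were related to the discrete series of symmetric spaces, and to automorphic representations, by Y.~L.~Tong and S.~P.~Wang \cite{TW}. Computing $\Delta$ by homogeneous extension is classical (see \cite{Fa}).

One point of \cite{DH} needs a correction. There, \eqref{main} is taken to mean that $f$ isolates $\pi_r$ among all $H$-distinguished irreducible unitary representations. This is so for $r\geq1$. For $r=0$ we prove \eqref{main} as well, but no function satisfying it vanishes on the trivial representation (see Remark \ref{trivial}). We take this into account in the application to periods.

Section \ref{S2} contains the construction and the proof of \eqref{main}. In section \ref{S3} we deduce that $\pi_r$ occurs with a nonzero period in compact quotients (\cite{DH} Theorem 5.6). The non-existence theorem of \cite{DH} for $G_\C/G_\R$ is an independent result, which we do not revisit.

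\section{Strong relative pseudocoefficients for hyperbolic spaces.}\label{S2}

\subsection{Preliminaries.}

Let $\K=\R$, $\C$ or $\HH$, let $d=\dim_\R\K$, and let $p>2$, $q\geq1$. We assume that $dq$ is even, which is automatic for $\K\neq\R$. We set
$$b=\frac{d(p-1)}2,\quad c=\frac{dq}2,\quad \rho=\frac{d(p+q)}2-1,\quad \lambda_k=4k(k+\rho)\quad(k\in\Z).$$
Thus $c$ is a positive integer, $\rho\geq c$, and $\lambda_k=(\rho+2k)^2-\rho^2$.

A point of the right $\K$-vector space $\K^{p+q}$ is written $z=(w,x,y)\in\K\times\K^{p-1}\times\K^q$, and we put
$$u=|x|^2,\qquad v=|y|^2,\qquad [z,z]=|w|^2+u-v.$$
The group $G=U(p,q,\K)$ preserves $[z,z]$, and $\X$ is the quotient of the hyperboloid $[z,z]=1$ by the group $U(1,\K)$ of unit scalars. We identify functions on $\X$ with $U(1,\K)$-invariant functions on the hyperboloid, and we fix an invariant measure on $\X$.

The stabilizer of the class $z_0$ of $(1,0,0)$ is $H=U(1,\K)\times U(p-1,q,\K)$. It is the group of fixed points of the conjugation $\sigma$ by $\mathrm{diag}(-1,1,\dots,1)$. Its Lie algebra $\gh$ acts on $\X$ by vector fields which vanish at $z_0$. Let $K=U(p,\K)\times U(q,\K)$, and let $A_R$ be the set of hyperbolic rotations of parameter $|t|<R$ in the first and last coordinates. Then
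$$Kz_0=\{v=0\},\qquad KA_Rz_0=\{v<\sinh^2R\},$$
and the sets $\{v\leq \text{const}\}$ are compact in $\X$.

Let $\square=\nabla_w^2+\nabla_x^2-\nabla_y^2$, where $\nabla^2$ is the Euclidean Laplacian. The Laplace--Beltrami operator $\Delta$ of $\X$ is normalized by
$$\square=\partial_t^2+(2\rho+1)t^{-1}\partial_t-t^{-2}\Delta,\qquad t=[z,z]^{1/2}.$$
Hence, for a $U(1,\K)$-invariant function $F$ which is smooth and homogeneous of degree $2k$ on an open cone,
\begin{equation}\label{hom}
(\Delta-\lambda_k)F=-\square F\quad\text{on the hyperboloid.}
\end{equation}
The operator $\Delta$ commutes with $G$ and is essentially self-adjoint on $C_c^\infty(\X)\subset L^2(\X)$ (see \cite{vdB}). A distribution on $\X$ is called spherical if it is $H$-invariant and is an eigendistribution of $\Delta$.

Let $(\pi,V)$ be a unitary representation of $G$, and $\xi$ an $H$-invariant continuous linear form on $V^\infty$. For $\phi\in C_c^\infty(\X)$, define $\xi_\phi\in V^\infty$ and $c_{\xi,\xi}(\phi)$ by
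$$(e,\xi_\phi)=\int_{G/H}\xi(\pi(g)^{-1}e)\,\overline{\phi(gz_0)}\,d\dot g\quad(e\in V^\infty),\qquad c_{\xi,\xi}(\phi)=\xi(\xi_\phi).$$
The distribution $c_{\xi,\xi}$ is of positive type, and it is spherical when $\pi$ is irreducible.

The objects which appear in \eqref{main} come from \cite{Fa} (see also \cite{FS} \S\S2.4--2.6).
\begin{itemize}
\item[(F1)] The principal series gives spherical distributions $U_s$, $s\in\C$, which depend holomorphically on $s$ and satisfy $\Delta U_s=(s^2-\rho^2)U_s$ (\cite{Fa} Proposition 5.4 and Th\'eor\`eme 7.3).
\item[(F2)] For $r\in\N$, the eigenspace $V_r$ of $\Delta$ in $L^2(\X)$ for $\lambda_r$ is an irreducible representation $\pi_r$ of $G$ (\cite{Fa} Th\'eor\`eme 10). Let $\Pi_r$ be the orthogonal projection onto $V_r$, and $\eta_r$ the evaluation at $z_0$ on $V_r^\infty$. The spherical distribution attached to $\pi_r$ is
$$\theta_r(\phi):=c_{\eta_r,\eta_r}(\phi)=(\Pi_r\phi)(z_0).$$
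\end{itemize}
Our $\pi_r$ is the $\rho_r$ of \cite{DH}. Our $\theta_r$ differs from that of \cite{Fa} and \cite{DH} by a nonzero factor, which only rescales $f$ in \eqref{main}. The next fact is not needed for \eqref{main}. As in \cite{DH}, it serves to translate \eqref{main} into a statement on representations.
\begin{itemize}
\item[(F3)] The spherical distributions of positive type with eigenvalue $\lambda_r$ are the $A\theta_r$ if $r\geq1$, and the $A\theta_0+B\mathbf 1$ if $r=0$, where $A,B\geq0$ and $\mathbf 1$ is the constant function (\cite{Fa} IX).
\end{itemize}

\begin{defi}[\cite{DH} Definition 3.1]\label{strong}
We call $f\in C_c^\infty(\X)$ a strong relative pseudocoefficient for $(\pi_r,\eta_r)$ when the pairs $(\pi,\xi)$ with $\pi$ irreducible unitary and $c_{\xi,\xi}(f)\neq0$ are, up to equivalence, exactly the $(\pi_r,t\eta_r)$ with $t\in\C^*$.
\end{defi}

\subsection{Three computations.}

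We fix $r\in\N$. The first lemma provides the usual Jacobi polynomial.

\begin{lem}\label{poly}
There is a real polynomial $\varphi$ in $u-v$, of degree at most $r$, such that $\varphi(z_0)=1$ and $\Delta\varphi=\lambda_r\varphi$. It is $H$-invariant.
\end{lem}

\begin{proof}
The function $\omega=u-v$ is $H$-invariant and vanishes at $z_0$. It is a nondegenerate quadratic form in $2b+2c$ real variables, and $\square\omega^k=4k(k+b+c-1)\omega^{k-1}$. By \eqref{hom},
$$\Delta\omega^k=\lambda_k\omega^k-4k(k+b+c-1)\omega^{k-1}.$$
So we may take $\varphi=\sum_{k=0}^r\beta_k\omega^k$, where $\beta_0=1$ and $4(k+1)(k+b+c)\beta_{k+1}=(\lambda_k-\lambda_r)\beta_k$.
\end{proof}

For $k\in\Z$, let $E_k$ be the space of $U(1,\K)$-invariant functions on $\{y\neq0\}$ which are finite sums of terms, homogeneous of degree $2k$, of the form
$$a(w,x)\,\ell(y)\,v^{n},\qquad n\in\Z,\ n\geq-c.$$
Here $a$ is a homogeneous polynomial in the real coordinates of $(w,x)$, and $\ell$ is an $\R$-linear form.

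\begin{lem}\label{finite}
The operator $\prod_{k=1-c}^{r}(\Delta-\lambda_k)$ annihilates $E_0+\dots+E_r$ on the open subset $\{v>0\}$ of $\X$.
\end{lem}

\begin{proof}
Since $y$ ranges over $\R^{2c}$, we have $\nabla_y^2(\ell v^n)=4n(n+c)\,\ell v^{n-1}$. This vanishes for $n=-c$, so $\square E_k\subset E_{k-1}$. By \eqref{hom}, $\Delta-\lambda_k$ maps the restriction of $E_k$ to the hyperboloid into that of $E_{k-1}$. Finally $E_{-c}=\{0\}$, because each term has degree at least $1-2c$.
\end{proof}

Let $M$ run through the $q\times(p-1)$ matrices having a single nonzero entry, taken in the standard orthonormal basis of $\K$ over $\R$. The linear vector field
$$X_M:(w,x,y)\mapsto(0,M^*y,Mx)$$
belongs to $\gh$.

\begin{lem}\label{div}
There are real functions $\psi_M\in E_0$ such that $\sum_MX_M\psi_M=1$ on $\{v>0\}$.
\end{lem}

\begin{proof}
If the nonzero entry of $M$ is $\varepsilon$, in position $(j,i)$, put
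$$m_M=\mathrm{Re}(y^*Mx)=\mathrm{Re}(\varepsilon x_i\bar y_j).$$
This function is $U(1,\K)$-invariant and $\R$-bilinear in $(x,y)$. We have
$$X_Mu=X_Mv=2m_M,\qquad X_Mm_M=|M^*y|^2+|Mx|^2=|y_j|^2+|x_i|^2.$$
Summing over $\varepsilon,i,j$ gives $\sum_Mm_M^2=uv$ and $\sum_MX_Mm_M=2bv+2cu$. Therefore, for $k\geq0$,
$$\sum_MX_M\Big(m_M\frac{u^k}{v^{k+1}}\Big)=2(b+k)\Big(\frac uv\Big)^k+2(c-k-1)\Big(\frac uv\Big)^{k+1}.$$
The last term disappears for $k=c-1$. Set
$$\psi_M=m_M\sum_{k=0}^{c-1}\alpha_k\frac{u^k}{v^{k+1}},\qquad \alpha_0=\frac1{2b},\qquad \alpha_k=-\frac{c-k}{b+k}\,\alpha_{k-1}.$$
Then $\psi_M\in E_0$, and $\sum_MX_M\psi_M$ telescopes to $2b\alpha_0=1$.
\end{proof}

\subsection{Existence of the pseudocoefficients.}

\begin{prop}\label{constr}
For each $R>0$, there are a real function $f\in C_c^\infty(\X)$ supported in $KA_Rz_0$, and functions $g_M\in C_c^\infty(\X)$, such that
$$f(z_0)=1,\qquad(\Delta-\lambda_r)f=\sum_MX_Mg_M.$$
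\end{prop}

\begin{proof}
Choose $0<\delta<\sinh^2R$ and a real smooth function $\chi$ of $v$, equal to $0$ near $v=0$ and to $1$ for $v\geq\delta$. The functions $\chi\varphi\psi_M$ extend by zero to smooth functions on $\X$. We define
\begin{equation}\label{formula}
f_0=\varphi-\sum_MX_M(\chi\varphi\psi_M),\qquad f=Q(\Delta)f_0,\qquad Q(\Delta)=\prod_{k=1-c}^{r-1}\frac{\Delta-\lambda_k}{\lambda_r-\lambda_k}.
\end{equation}
The denominators $4(r-k)(r+k+\rho)$ are positive, and an empty product is $1$.

Since $X_M\varphi=0$, Lemma \ref{div} shows that $f_0=0$ on $\{v>\delta\}$. So $f$ is supported in the compact set $\{v\leq\delta\}\subset KA_Rz_0$. Near $z_0$ we have $f_0=\varphi$, hence $f=Q(\lambda_r)\varphi=\varphi$ there, and $f(z_0)=1$.

As $\Delta$ commutes with $X_M$ and $(\Delta-\lambda_r)\varphi=0$, we obtain $(\Delta-\lambda_r)f=\sum_MX_Mg_M$ with
$$g_M=-(\Delta-\lambda_r)Q(\Delta)(\chi\varphi\psi_M).$$
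Now $(u-v)^kE_0\subset E_k$, so $\varphi\psi_M\in E_0+\dots+E_r$. By Lemma \ref{finite}, $g_M$ vanishes on $\{v>\delta\}$. Thus it has compact support.
\end{proof}

Expanding \eqref{formula} gives
$$f_0=\varphi\cdot\Big(1-\chi(v)-2u\,\chi'(v)\sum_{k=0}^{c-1}\alpha_k(u/v)^k\Big).$$
This is a polynomial in $u$ whose coefficients are $K$-invariant, so $f_0$ and $f$ are $K$-finite.

\begin{theo}\label{result}
Let $r\in\N$ and $R>0$, and let $f\in C_c^\infty(\X)$ be the function \eqref{formula}, which is supported in $KA_RH$.
\begin{enumerate}
\item We have $\theta_r(f)=1$, $\theta_{r'}(f)=0$ for all $r'\in\N$ with $r'\neq r$, and $U_s(f)=0$ for all $s\in\C$.
\item If $r\geq1$, then $f$ is a strong relative pseudocoefficient for $(\pi_r,\eta_r)$. If $r=0$, the same holds once the trivial representation is left out of Definition \ref{strong}.
\end{enumerate}
\end{theo}

\begin{proof}
{\it 1.} If $T$ is a spherical distribution with eigenvalue $\lambda$, its $H$-invariance gives
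\begin{equation}\label{kill}
(\lambda-\lambda_r)\,T(f)=\sum_MT(X_Mg_M)=0.
\end{equation}
Hence $\theta_{r'}(f)=0$ for $r'\neq r$, and $U_s(f)=0$ for $s\neq\pm(\rho+2r)$. By continuity, $U_s(f)=0$ for all $s$.

To compute $\theta_r(f)$, consider the operators $B_n=(1+in(\Delta-\lambda_r))^{-1}$ on $L^2(\X)$, for $n\in\N$. They are bounded and commute with $G$, so they preserve smooth vectors and commute with $\mathfrak g$ on them. By Sobolev's lemma, smooth vectors are smooth functions. Therefore
$$f-B_nf=in\,B_n(\Delta-\lambda_r)f=in\sum_MX_M(B_ng_M).$$
The vector fields $X_M$ vanish at $z_0$, so $(B_nf)(z_0)=f(z_0)=1$.

By the spectral theorem, $B_n$ tends strongly to $\Pi_r$. Hence $DB_nf=B_nDf$ tends to $D\Pi_rf$ in $L^2(\X)$ for every $D\in U(\mathfrak g)$. By Sobolev's lemma again, $B_nf$ tends to $\Pi_rf$ pointwise. Thus $\theta_r(f)=(\Pi_rf)(z_0)=1$.

{\it 2.} By {\it 1}, the pair $(\pi_r,t\eta_r)$ gives the value $|t|^2$ on $f$. Conversely, let $\pi$ be irreducible unitary with $c_{\xi,\xi}(f)\neq0$. By \eqref{kill}, the eigenvalue of $c_{\xi,\xi}$ is $\lambda_r$, so (F3) applies. A distribution of positive type determines the representation and its cyclic distribution vector up to equivalence. For $r=0$, the case $A,B>0$ would give the reducible representation $\pi_0\oplus1$. So either $(\pi,\xi)$ is equivalent to $(\pi_r,\sqrt A\,\eta_r)$, or $r=0$ and $\pi$ is trivial.
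\end{proof}

\begin{rem}\label{trivial}
The exception for $r=0$ cannot be removed. The derivative of $s\mapsto U_s$ at $s=\rho$ is a linear combination of $\theta_0$ and $\mathbf 1$ in which both coefficients are nonzero (\cite{Fa} end of VIII; see \cite{FS} \S2.4 and Proposition 2.3). By holomorphy, there is thus a constant $\kappa\neq0$ such that
\begin{equation}\label{kappa}
\int_\X\phi=\kappa\,\theta_0(\phi)\quad\text{whenever }U_s(\phi)=0\text{ for all }s\in i\R.
\end{equation}
So a function which vanishes on the unitary principal series, and not on $\pi_0$, does not vanish on the trivial representation. Taking $\phi=f$ shows that $\kappa$ is real.
\end{rem}

\section{Periods on compact quotients.}\label{S3}

Let $\Gamma$ be a $\sigma$-stable, torsion free, cocompact discrete subgroup of $G$, and put $\Gamma_H=\Gamma\cap H$. The period of $e\in C^\infty(\Gamma\bb G)$ is $\xi_\Gamma(e)=\int_{\Gamma_H\bb H}e(h)\,dh$. Haar measures on $G$ and $H$ are chosen compatibly with the measure of $\X$. We follow the method of \cite{DH}, writing the relative trace formula directly with a Poincar\'e series.

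\begin{lem}\label{small}
The orbit $\Gamma z_0$ has finitely many points in each compact subset of $\X$, and $\Gamma_H\bb H$ is compact. For $R$ small enough, $\Gamma z_0\cap HKA_Rz_0=\{z_0\}$.
\end{lem}

\begin{proof}
The map $gz_0\mapsto g\sigma(g)^{-1}$ is continuous and injective, and sends $\Gamma z_0$ into $\Gamma$. This gives the first claim. It follows that $\Gamma H$ is closed in $G$, so $\Gamma_H\bb H$ is a closed orbit in the compact space $\Gamma\bb G$. Write $H=\Gamma_HC$ with $C$ compact.

If $\gamma z_0=hkz_0$ with $\gamma\in\Gamma$, $h\in H$ and $k\in K$, then $\gamma\sigma(\gamma)^{-1}$ lies in the finite group $\Gamma\cap hKh^{-1}$. This group is trivial, so $\gamma z_0=z_0$. Thus the closed set $S=\Gamma z_0\setminus\{z_0\}$ misses the compact set $CKz_0$, and so it misses $CKA_Rz_0$ for small $R$. As $S$ is stable under $\Gamma_H$, it misses $HKA_Rz_0$.
\end{proof}

\begin{theo}\label{periods}
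\begin{enumerate}
\item For every $r\geq1$, $\pi_r$ occurs in $L^2(\Gamma\bb G)$ with a nonzero period.
\item There is $\gamma_0\neq1$ in $\Gamma$ such that $\pi_0$ occurs in $L^2(\Gamma'\bb G)$ with a nonzero period, for every $\sigma$-stable subgroup $\Gamma'\subset\Gamma$ of finite index which does not contain $\gamma_0$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $R$ as in Lemma \ref{small} and $f$ as in Theorem \ref{result}. By unfolding, the vector $(\xi_\Gamma)_f$ is the smooth function $\Phi(g)=\sum_{z\in\Gamma z_0}f(g^{-1}z)$ on $\Gamma\bb G$. By the lemma, $\Phi=f(z_0)=1$ on $H$.

Write $L^2(\Gamma\bb G)$ as a Hilbert sum of irreducible subspaces $W_j$, and let $\xi_j$ be the restriction of $\xi_\Gamma$ to $W_j^\infty$. The expansion of $\Phi$ converges in $C^\infty(\Gamma\bb G)$, so
\begin{equation}\label{rtf}
\vol(\Gamma_H\bb H)=\xi_\Gamma(\Phi)=\sum_jc_{\xi_j,\xi_j}(f).
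\end{equation}
Some term is nonzero, and {\it 1} follows from Theorem \ref{result}.

Now let $r=0$, and put $\nu(\Gamma)=\vol(\Gamma_H\bb H)/\vol(\Gamma\bb G)$. By \eqref{kappa}, the constant functions contribute $\kappa\,\nu(\Gamma)\vol(\Gamma_H\bb H)$ to \eqref{rtf}. Every other nonzero term is positive and comes from a copy of $\pi_0$ with a nonzero period. Hence $\kappa\,\nu(\Gamma)\leq1$, and such a copy exists if the inequality is strict.

Since $\X$ is not compact, there is $\gamma\in\Gamma\setminus H$. Set $\gamma_0=\gamma\sigma(\gamma)^{-1}\neq1$, and let $\Gamma'$ be as in {\it 2}. Then $\gamma\notin\Gamma'\Gamma_H$, for otherwise $\gamma_0\in\Gamma'$. So $[\Gamma_H:\Gamma'_H]<[\Gamma:\Gamma']$, that is $\nu(\Gamma')<\nu(\Gamma)$. Whatever the sign of $\kappa$, we get $\kappa\,\nu(\Gamma')<1$. The previous paragraph, applied to $\Gamma'$, gives {\it 2}.
\end{proof}

The congruence subgroups of (\cite{DH} Proposition 5.5) avoid any given $\gamma_0\neq1$ once their level $K_f$ is small enough. So, for sufficiently small $K_f$, Theorem \ref{periods} gives (\cite{DH} Theorem 5.6) for all $r\in\N$.

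\end{document}
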